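\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage[T1]{fontenc}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\fA}{\mathfrak{A}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\bE}{\mathbb{E}}
\newcommand{\bC}{\mathbb{C}}

\begin{document}

\title[Malgrange's theorem on Banach spaces]{Malgrange's existence theorem fails on every infinite dimensional Banach space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
By a theorem of Malgrange, nonzero convolution operators on the entire functions of finitely many variables are surjective. We prove that this property characterizes finite dimensional Banach spaces, both for the space $H_b(E)$ of entire functions of bounded type and for the space $H(E)$ of all entire functions. The failure is local and generic. If $E$ is any infinite dimensional complex Banach space and $T$ is a typical differential operator of infinite order with constant coefficients on $E$, then there is $h\in H_b(E)$ such that $Tf=h$ has no holomorphic solution on any nonempty open set. One can take for $T$ the convolution with a compactly supported probability measure. We also show that the constant in Enflo's inequality for products of polynomials has no exponential lower bound.
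\end{abstract}

\maketitle

\section*{Introduction}

We study the solvability of convolution equations for holomorphic functions on a complex Banach space $E$. A convolution operator on a space of entire functions is a continuous linear operator which commutes with translations. Malgrange \cite{Mal56} proved that every nonzero convolution operator on $H(\bC^n)$ is surjective. Gupta \cite{Gup70} extended this to the entire functions of nuclear bounded type on a Banach space, one of the first classes studied in Nachbin's theory of holomorphy types \cite{Nac69}. Existence theorems were later obtained for differential operators and the Hilbert-Schmidt type \cite{Dwy71}, on duals of nuclear Fr\'echet spaces \cite{Bol74}, for G\^ateaux holomorphic functions \cite{BolDin74} and for functions of exponential type \cite{ColPer80}; see also \cite{MatNac81}.

Carando, Dimant and Muro \cite{CarDimMur07,CarDimMur12} associated a space $H_{b\fA}(E)$ with each coherent sequence $\fA$ of polynomial ideals. In \cite{CarDimMur12} they described the convolution operators on a large family of these spaces, which includes the space $H_b(E)$ of all entire functions of bounded type. F\'avaro and Jatob\'a \cite{FavJat09} proved a Malgrange theorem for abstract holomorphy types, assuming that the corresponding Borel transforms are closed under division (see also \cite{BerBotFavJat13,FavPel}). These results leave out the two basic spaces of the theory, $H_b(E)$ and the space $H(E)$ of all entire functions. We know of no infinite dimensional Banach space for which the validity of Malgrange's theorem on $H_b(E)$ or $H(E)$ had been decided.

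We settle the question for all Banach spaces: \emph{Malgrange's existence theorem holds on $H_b(E)$, or on $H(E)$, if and only if $E$ is finite dimensional} (Theorem~\ref{converse}). The same is true for the spaces associated with the approximable polynomials and with the polynomials that are weakly continuous on bounded sets. In fact, on each infinite dimensional $E$ there are a compactly supported probability measure $\mu$ and a function $h\in H_b(E)$ such that no entire function $f$ satisfies
$$
\int_E f(x+y)\,d\mu(y)=h(x),\qquad x\in E.
$$

The obstruction is local. Our operators are differential operators of infinite order with constant coefficients, so they act on germs of holomorphic functions. In $\bC^n$, every nonzero operator of this kind is surjective on each convex domain \cite{Mar67}. In infinite dimensions we show that \emph{for all $T$ in a dense $G_\delta$ set of such operators there is $h\in H_b(E)$ for which $Tf=h$ cannot be solved near any point} (Theorem~\ref{main}). This is the behavior of Lewy's equation \cite{Lew57}, but here the coefficients are constant and the data are entire. Operators of finite order with nonzero principal symbol are surjective (Proposition~\ref{finite order}), so infinite order is needed, at least when $E$ has the approximation property.

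The proof has two parts. First we construct homogeneous differential operators $t_1,\dots,t_n$ whose powers $t_b^k$ are much smaller than the mixed product $(t_1\cdots t_n)^{k/n}$. We give one construction for spaces with uniformly complemented Euclidean subspaces and another for spaces that contain $\ell_1^M$ uniformly. By Pisier's $K$-convexity theorem, these cases cover every infinite dimensional space. Then we use the classical formula for the divided differences of a power. It shows that multiplication by a Vandermonde product turns the sum of all monomials of degree $k$ into a combination of $k$-th powers. This violates the a priori estimate on the transpose which, as in the classical theory \cite{Mal56}, is necessary for solvability. It also shows that Enflo's product inequality \cite{Enf87,BeaBomEnfMon90} does not hold with exponential constants (Corollary~\ref{enflo}).

Background on holomorphic functions can be found in \cite{Din99}, on symmetric tensor products in \cite{Flo97}, and on the local theory of Banach spaces in \cite{DieJarTon95}.

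\section{Preliminaries}

All Banach spaces are complex. We write $B(a,r)$ for the open ball in $E$ with center $a$ and radius $r$, and $\cP^j(E)$ for the continuous $j$-homogeneous polynomials with the supremum norm on the unit ball. A polynomial is of finite type if it lies in the algebra generated by $E'$ and the constants. An entire function with Taylor series $\sum_jP_j$ belongs to $H_b(E)$ if $\|P_j\|^{1/j}\to0$. It belongs to $H_{ba}(E)$ if moreover each $P_j$ is a norm limit of finite type polynomials, and to $H_{bw}(E)$ if instead each $P_j$ is weakly continuous on bounded sets. Thus
$$
H_{ba}(E)\subset H_{bw}(E)\subset H_b(E)\subset H(E).
$$
The first three spaces carry the topology of uniform convergence on bounded sets, and the last one the compact-open topology.

Let $\cS(E)$ be the commutative unital algebra generated by the directional derivatives $\partial_z$, $z\in E$, and let $\cS^j(E)$ be the subspace of homogeneous operators of order $j$. If $D\in\cS^j(E)$ and $P\in\cP^j(E)$, then $DP$ is a constant. We put
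$$
\|D\|=\sup\{|DP|:\ P\in\cP^j(E),\ \|P\|\le1\}.
$$
Since $\partial_z^jP/j!=P(z)$, the correspondence $\partial_z^j/j!\leftrightarrow z\otimes\dots\otimes z$ identifies $\cS^j(E)$ isometrically with the $j$-fold symmetric projective tensor product of $E$.

\begin{definition}\rm
The space $\cD(E)$ of \textbf{differential operators with constant coefficients} consists of the series $T=\sum_{j\ge0}T_j$, with $T_j$ in the completion of $\cS^j(E)$, such that
$$
\|T\|_r=\sum_{j=0}^\infty\|T_j\|\,r^{-j}<\infty\qquad\text{for every }r>0.
$$
We say that $T$ has finite order if only finitely many $T_j$ are nonzero.
\end{definition}

With these norms, which decrease with $r$, $\cD(E)$ is a Fr\'echet space and $\cS(E)$ is dense in it. For $E=\bC^n$ we recover the operators whose symbols are entire functions of exponential type zero.

If $T\in\cS(E)$ and $f$ is holomorphic on $B(a,r)$, the Cauchy inequalities give
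\begin{equation}\label{cauchy}
|Tf(a)|\le\|T\|_r\sup_{B(a,r)}|f|.
\end{equation}
Let $D\in\cS^j(E)$ and $D'\in\cS^m(E)$. Applying \eqref{cauchy} twice to a polynomial in $\cP^{j+m}(E)$, we get $\|DD'\|\le(r+s)^{j+m}r^{-j}s^{-m}\|D\|\,\|D'\|$. Hence
\begin{equation}\label{product}
\|TU\|_{r+s}\le\|T\|_r\,\|U\|_s
\end{equation}
for $T,U\in\cS(E)$. By density, $\cD(E)$ is a commutative algebra which acts on the holomorphic functions on each open subset of $E$, with $(TU)f=T(Uf)$, and \eqref{cauchy} and \eqref{product} hold in $\cD(E)$.

We need two more elementary estimates. By the Cauchy inequalities on a polydisc, for $z_1,\dots,z_p\in E$ and radii $\rho_1,\dots,\rho_p>0$,
\begin{equation}\label{monomial}
\big\|\partial_{z_1}^{a_1}\cdots\partial_{z_p}^{a_p}\big\|\le
\Big(\prod_{i=1}^p\frac{a_i!}{\rho_i^{a_i}}\Big)\,
\max_{|\zeta_i|=\rho_i}\Big\|\sum_{i=1}^p\zeta_iz_i\Big\|^{a_1+\dots+a_p}.
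\end{equation}
Also, if $Q$ is a continuous polynomial of degree at most $d$, Bernstein's growth inequality for the one variable polynomial $\zeta\mapsto Q(a-\zeta a)$ gives
\begin{equation}\label{bernstein}
|Q(0)|\le\Big(1+\frac{\|a\|}{r}\Big)^d\sup_{B(a,r)}|Q|.
\end{equation}

On entire functions, the operators with constant term $1$ are averages of translations.

\begin{lemma}\label{measure}
Let $T\in\cD(E)$ with $T_0=1$. There is a compactly supported Borel probability measure $\mu$ on $E$ such that $Tf(x)=\int f(x+y)\,d\mu(y)$ for all $f\in H(E)$ and $x\in E$.
\end{lemma}

\begin{proof}
By the series representation of the completed symmetric projective tensor product \cite{Flo97}, we can write
\begin{equation}\label{series}
T_j=\sum_{i}c_{ji}\,\frac{\partial_{z_{ji}}^j}{j!},\qquad\|z_{ji}\|=1,\qquad\sum_i|c_{ji}|\le2\|T_j\|.
\end{equation}
Let $I$ be the countable set of pairs $(j,i)$ with $j\ge1$. For each integer $p\ge1$ the sum $\sum_I|c_{ji}|p^j$ is finite. So there are finite sets $I_1\subset I_2\subset\cdots$ with union $I$ such that $\sum_{I\setminus I_p}|c_{ji}|p^j\le2^{-p-2}$. Put $r_{ji}=1/p$ on $I_{p+1}\setminus I_p$, and take $r_{ji}$ large enough on $I_1$. Then the numbers $w_{ji}=c_{ji}r_{ji}^{-j}$ satisfy $\sum_I|w_{ji}|\le1/2$.

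Let $\mu_{ji}$ be the image under $\zeta\mapsto\zeta r_{ji}z_{ji}$ of the positive measure on the unit circle whose density with respect to normalized arc length is $2|w_{ji}|+2\operatorname{Re}(w_{ji}\bar\zeta^{\,j})$. Then
$$
\int f(x+y)\,d\mu_{ji}(y)=2|w_{ji}|f(x)+c_{ji}\frac{\partial^j_{z_{ji}}f(x)}{j!}.
$$
Thus $\mu=(1-2\sum_I|w_{ji}|)\delta_0+\sum_I\mu_{ji}$ is a probability measure which represents $T$. It is carried by the origin and a sequence of circles that shrink to the origin, and this is a compact set.
\end{proof}

The only deep result that we use is the following dichotomy. It combines Pisier's characterization of $K$-convexity \cite{Pis82} with the theorem of Figiel and Tomczak-Jaegermann \cite{FigTom79}; see \cite[Chapters 13 and 19]{DieJarTon95}.

\begin{theorem}\label{dichotomy}
Let $E$ be an infinite dimensional Banach space. There is $\kappa\ge1$ for which at least one of the following holds.
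\begin{enumerate}
\item[(i)] For every $M$ there are operators $u:\ell_2^M\to E$ and $v:E\to\ell_2^M$ with $vu=\mathrm{id}$, $\|u\|\le1$ and $\|v\|\le\kappa$.
\item[(ii)] For every $M$ there is an operator $u:\ell_1^M\to E$ with $\kappa^{-1}\|a\|\le\|ua\|\le\|a\|$ for all $a$.
\end{enumerate}
\end{theorem}

\section{Powers and products of differential operators}

In this section we show that a mixed product of homogeneous operators can be much larger than each of their powers of the same order. It is essential that the number $n$ of operators stays fixed while the exponent $k$ grows. We begin with the Euclidean case.

\begin{lemma}\label{hilbert}
Suppose that $E$ satisfies condition {\rm(i)} of Theorem~\ref{dichotomy}. Let $n\ge2$, $p\ge1$ and $k=np$. There are $t_1,\dots,t_n\in\cS^3(E)$ and a finite type $P\in\cP^{3k}(E)$ with $\|P\|\le1$ such that
$$
\|t_b^j\|\le j!\quad(1\le j\le k),\qquad\quad
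(t_1\cdots t_n)^pP\ge\Big(\frac{\sqrt n\,k}{108\,e\,\kappa^3}\Big)^k.
$$
\end{lemma}

\begin{proof}
On the Hilbert space $H=\ell_2^k\oplus_2\ell_2^{k^2}\oplus_2\ell_2^k$, with coordinates $(x_i,y_{il},z_l)$, consider
$$
D=\sum_{i,l=1}^k\frac{\partial^3}{\partial x_i\,\partial y_{il}\,\partial z_l},\qquad
Q=\sum_{i,l=1}^kx_iy_{il}z_l.
$$
Then $\|Q\|\le1$ and $DQ=k^2$.

Let $\xi,\eta$ be independent standard complex Gaussian vectors in $\bC^k$, and define random vectors in $H$ by
$$
X=(\xi,0,0),\qquad Y=\big(0,(\bar\xi_i\bar\eta_l)_{i,l},0\big),\qquad Z=(0,0,\eta).
$$
The moment $\bE\,\xi^\alpha\bar\xi^\beta$ equals $\alpha!$ if $\alpha=\beta$ and vanishes otherwise. Therefore
$$
\bE\big(\bar\xi_{i_1}\cdots\bar\xi_{i_j}\,\partial_X^j\big)=j!\,\frac{\partial^j}{\partial x_{i_1}\cdots\partial x_{i_j}},
$$
and similarly for $\eta$ and $Z$. Expanding $\partial_Y^j$, we obtain
$$
\bE\big(\partial_X^j\partial_Y^j\partial_Z^j\big)=(j!)^2D^j.
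$$
We have $\|Y\|=\|\xi\|\,\|\eta\|$. So \eqref{monomial}, with the reciprocals of the three norms as radii, gives
$$
\|\partial_X^j\partial_Y^j\partial_Z^j\|\le(j!)^3\,27^j\,\|\xi\|^{2j}\|\eta\|^{2j}.
$$
For $j\le k$ we have $\bE\|\xi\|^{2j}=k(k+1)\cdots(k+j-1)\le(2k)^j$. Hence $t=D/(108k^2)$ satisfies $\|t^j\|\le j!$ for $j\le k$.

The coefficients of $t$ and $Q$ are nonnegative, so all the terms in the Leibniz expansion of $t^p(Q^p)$ are nonnegative. Keeping only those in which each copy of $t$ acts on its own copy of $Q$, we get
$$
t^p(Q^p)\ge p!\,(tQ)^p\ge\Big(\frac p{108\,e}\Big)^p.
$$

Now take $u$ and $v$ as in (i) for the orthogonal sum of $n$ copies of $H$, and let $u_b:H\to E$ and $v_b:E\to H$ be their components. Let $t_b$ be the image of $t$ under the substitution $\partial_w\mapsto\partial_{u_bw}$. For $R\in\cP^{3j}(E)$ we have $t_b^jR=t^j(R\circ u_b)$, so $\|t_b^j\|\le\|t^j\|$. Define
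$$
P=\Big(\frac{\sqrt n}\kappa\Big)^{3k}\prod_{b=1}^n(Q\circ v_b)^p.
$$
Since $\sum_b\|v_bw\|^2\le\kappa^2\|w\|^2$, the arithmetic-geometric mean inequality shows that $\|P\|\le1$. Finally, $v_bu_b=\mathrm{id}$ and $v_cu_b=0$ for $c\ne b$. Hence
$$
(t_1\cdots t_n)^pP=\Big(\frac{\sqrt n}\kappa\Big)^{3k}\big(t^p(Q^p)\big)^n\ge\Big(\frac{n^{3/2}p}{108\,e\,\kappa^3}\Big)^k,
$$
which is the desired bound.
\end{proof}

In the second case there may be no good projections, so we build the polynomial from linear functionals, which can always be extended. Each $t_b$ will be an average of high derivatives along the orthonormal vectors of a Euclidean subspace, and these $n$ subspaces will form an $\ell_1$-sum. Two additional derivatives label each term of the average, so that a single polynomial can detect all the terms.

\begin{lemma}\label{ell one}
Suppose that $E$ satisfies condition {\rm(ii)} of Theorem~\ref{dichotomy}. Let $n\ge2$, $p\ge1$, $k=np$, and let $q\ge3$ be an integer with $2^q\ge2nk$. There are $t_1,\dots,t_n\in\cS^q(E)$ with $\|t_b\|\le1$ and a finite type $P\in\cP^{qk}(E)$ with $\|P\|\le1$ such that
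$$
\|t_b^j\|\le(2\sqrt k)^{qj}\quad(1\le j\le k),\qquad\quad
(t_1\cdots t_n)^pP\ge\Big(\frac{\sqrt{nk}}{8e\kappa}\Big)^{qk}.
$$
\end{lemma}

\begin{proof}
Put $m=q-2$ and $L=2k^{qk+2}$. Let $r_1,\dots,r_L$ be the coordinate functions on $\Omega=\{-1,1\}^L$, with the uniform probability. The space
$$
V=\ell_1^{nL}\oplus_1\ell_1^n\big(L_1(\Omega)\big)
$$
is isometric to some $\ell_1^M$. Let $u:V\to E$ be as in (ii). For $1\le b\le n$ and $1\le s\le L$, let $y_{b,s}\in E$ be the images of the unit vectors of $\ell_1^{nL}$, and let $x_{b,s}\in E$ be the image of $r_s$ placed in the $b$-th copy of $L_1(\Omega)$. Then
\begin{equation}\label{upper}
\|y_{b,s}\|\le1,\qquad\Big\|\sum_sc_sx_{b,s}\Big\|\le\Big(\sum_s|c_s|^2\Big)^{1/2}.
\end{equation}
Define
$$
D_{b,s}=\frac{\partial_{y_{b,s}}^2\,\partial_{x_{b,s}}^m}{2^{q+1}\,m!},\qquad t_b=\frac1L\sum_{s=1}^LD_{b,s}.
$$

We first estimate the powers. Suppose that $s_1,\dots,s_j$ are distinct. Use \eqref{monomial} with radius $1/j$ for the vectors $y_{b,s_i}$ and radius $1/\sqrt j$ for the vectors $x_{b,s_i}$. By \eqref{upper}, the norms appearing in the maximum are at most $2$, so
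$$
\|D_{b,s_1}\cdots D_{b,s_j}\|\le j^{(2+m/2)j}=j^{(1+q/2)j}.
$$
In particular $\|D_{b,s}\|\le1$ and $\|t_b\|\le1$. For arbitrary $s_1,\dots,s_j$, inequality \eqref{product} then gives $\|D_{b,s_1}\cdots D_{b,s_j}\|\le j^{qj}$. The proportion of $j$-tuples with a repetition is at most $j^2/L$. Hence, for $1\le j\le k$,
$$
\|t_b^j\|\le k^{(1+q/2)j}+\frac{k^{qk+2}}L\le(2k\cdot k^{q/2})^j\le(2\sqrt k)^{qj}.
$$

Next we construct $P$. By the Hahn-Banach theorem, each functional of norm at most one on $V$ has the form $\phi\circ u$ with $\phi\in E'$ and $\|\phi\|\le\kappa$. So for each choice of signs $\delta=(\delta_{b,s})$ there is $\phi_\delta\in E'$ with $\|\phi_\delta\|\le\kappa$, $\phi_\delta(y_{b,s})=\delta_{b,s}$ and $\phi_\delta(x_{b,s})=0$ for all $b,s$. Let $\beta_{b,s}$ be the average of $\delta_{b,s}\phi_\delta$ over all $\delta$. The functionals $\beta_{b,s}$ are biorthogonal to the vectors $y_{b,s}$ and vanish on all the vectors $x_{c,s'}$. By Bessel's inequality,
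\begin{equation}\label{bessel}
\sum_{b,s}|\beta_{b,s}(w)|^2\le\kappa^2\|w\|^2,\qquad w\in E.
\end{equation}

Let $I=(I_1,\dots,I_n)$ be an $n$-tuple of subsets of $\{1,\dots,L\}$, each with $p$ elements. Consider the functional on $V$ which integrates the $b$-th $L_1$ component against $\operatorname{sign}(\sum_{s\in I_b}r_s)$ and adds the results over $b$. It yields $\gamma_I\in E'$, with $\|\gamma_I\|\le\kappa$, which vanishes on all the vectors $y_{b,s}$. By symmetry and Khintchine's inequality, for $s\in I_b$,
$$
\gamma_I(x_{b,s})=\theta:=\frac1p\,\bE|r_1+\dots+r_p|\ge\frac1{2\sqrt p}.
$$
Define
$$
P=\kappa^{-qk}\sum_I\gamma_I^{mk}\prod_{b=1}^n\prod_{s\in I_b}\beta_{b,s}^2.
$$
This polynomial has degree $mk+2k=qk$. We have $\sum_I\prod_b\prod_{s\in I_b}|\beta_{b,s}|^2\le(\sum_{b,s}|\beta_{b,s}|^2)^k$, so $\|P\|\le1$ by \eqref{bessel}.

The operator $(t_1\cdots t_n)^p$ is the average of the products $\prod_{b=1}^n\prod_{i=1}^pD_{b,s(b,i)}$ over all choices of the indices $s(b,i)$. When such a product is applied to $P$, the $y$-derivatives act only on the functionals $\beta_{b,s}$, and the $x$-derivatives act only on the functionals $\gamma_I$. If $s(b,i)=s(b,i')$ for some $b$ and $i\ne i'$, the result is zero. Otherwise, only the term with $I_b=\{s(b,1),\dots,s(b,p)\}$ for all $b$ contributes, and the result is
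$$
\kappa^{-qk}\,\frac{2^k\,(mk)!\,\theta^{mk}}{(2^{q+1}m!)^k}\ge(2\kappa)^{-qk}\Big(\frac{k\theta}e\Big)^{mk}\ge(2\kappa)^{-qk}\Big(\frac{\sqrt{nk}}{2e}\Big)^{mk}.
$$
This second case occurs for a proportion at least $1-k^2/L\ge1/2$ of the choices. Since $mk=qk-2k$ and $2nk\le2^q$, we conclude that
\[
(t_1\cdots t_n)^pP\ge\frac1{2(nk)^k}\Big(\frac{\sqrt{nk}}{4e\kappa}\Big)^{qk}\ge\Big(\frac{\sqrt{nk}}{8e\kappa}\Big)^{qk}.\qedhere
\]
\end{proof}

Together, the two lemmas give the only property of $E$ that will be needed.

\begin{proposition}\label{gap}
Let $E$ be infinite dimensional and let $\omega\ge1$. There is $n\ge2$ with the following property. For every $\Lambda\ge1$ there are positive integers $q$ and $p$, with $k=np\ge\Lambda$, a number $\lambda\ge\Lambda$, operators $t_1,\dots,t_n\in\cS^q(E)$ and a finite type $P\in\cP^{qk}(E)$ with $\|P\|\le1$ such that
\begin{enumerate}
\item[(a)] $\|t_b\|\le1$ and $\|t_b^j\|\le\lambda^{qj}$ for $1\le b\le n$ and $0\le j\le k$;
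\item[(b)] $|(t_1\cdots t_n)^pP|\ge(\omega\lambda)^{qk}$.
\end{enumerate}
\end{proposition}

\begin{proof}
We apply Theorem~\ref{dichotomy}. In case (i), fix $n$ with $\sqrt n\ge108\,e\kappa^3\omega^3$ and use Lemma~\ref{hilbert}, with $q=3$ and $\lambda=k^{1/3}$. In case (ii), fix $n$ with $\sqrt n\ge16\,e\kappa\omega$ and use Lemma~\ref{ell one}, with $\lambda=2\sqrt k$. In both cases $k\ge\Lambda$ and $\lambda\ge\Lambda$ once $p$ is large enough.
\end{proof}

\section{Nowhere solvable equations}

We now find an operator $G$, as close to the identity as we wish, and a very large operator $F$ such that $FG$ is small. The tool is the identity
\begin{equation}\label{divided}
\Phi_k(X_1,\dots,X_n):=\sum_{|\alpha|=k}X^\alpha=\sum_{b=1}^n\frac{X_b^{k+n-1}}{\prod_{c\ne b}(X_b-X_c)},
\end{equation}
which follows by comparing the coefficients of $w^k$ in the partial fraction decomposition of $\prod_b(1-wX_b)^{-1}$.

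\begin{proposition}\label{division}
Let $E$ be infinite dimensional, $0<\varepsilon<1$ and $d_0\ge1$. There are $d\ge d_0$, operators $F,G\in\cS(E)$ of order at most $d$, with $G_0=1$, and a finite type $P\in\cP^d(E)$ with $\|P\|\le1$ such that
$$
\|G-1\|_\varepsilon\le\varepsilon,\qquad\|FG\|_\varepsilon\le1,\qquad|FP(0)|\ge\varepsilon^{-d}.
$$
\end{proposition}

\begin{proof}
Let $n$ be given by Proposition~\ref{gap} for $\omega=8/\varepsilon^2$, and put $N=n(n-1)/2$. Choose first $A$ and then $\Lambda$ so that
$$
A\ge\frac{2N}\varepsilon,\qquad\Big(1+\frac{2N}{\varepsilon A}\Big)^N\le1+\varepsilon,
$$
$$
\Lambda\ge\max\{nA,N,d_0\},\qquad2^\Lambda\ge n(2n+2)^N.
$$
Take $q,p,k,\lambda,t_1,\dots,t_n$ and $P$ from Proposition~\ref{gap}, and let $d=qk$.

The number $(t_1\cdots t_n)^pP$ is a coefficient of the polynomial
$$
\zeta\mapsto\Phi_k(\zeta_1t_1,\dots,\zeta_nt_n)P,
$$
so its modulus is at most the maximum of this polynomial on the torus. Multiplying each $t_b$ by a number of modulus one, which preserves (a), we may assume that
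\begin{equation}\label{large}
|\Phi_k(t_1,\dots,t_n)P|\ge(\omega\lambda)^d.
\end{equation}
Put $\sigma_b=b+A^{-q}t_b$ for $1\le b\le n$, and define
$$
G=\prod_{b<c}\frac{\sigma_c-\sigma_b}{c-b},\qquad
F=\Big(\frac{\varepsilon A}{8\lambda}\Big)^d\,\Phi_k(\sigma_1,\dots,\sigma_n).
$$
Their orders are at most $qN\le d$ and $d$, respectively.

Each of the $N$ factors of $G$ has the form $1+\tau$, with $\tau\in\cS^q(E)$ and
$$
\|\tau\|_{\varepsilon/N}\le2\Big(\frac N{\varepsilon A}\Big)^q\le\frac{2N}{\varepsilon A}.
$$
Thus $G_0=1$. Expanding the product and using \eqref{product}, we get $\|G-1\|_\varepsilon\le(1+2N/(\varepsilon A))^N-1\le\varepsilon$.

The homogeneous part of $F$ of order $d$ is $(\varepsilon/(8\lambda))^d\Phi_k(t_1,\dots,t_n)$, and it is the only part that contributes to $FP(0)$. By \eqref{large}, $|FP(0)|\ge(\varepsilon\omega/8)^d=\varepsilon^{-d}$.

It remains to estimate $FG$. Clearing denominators in \eqref{divided} gives a polynomial identity, in which we can substitute the commuting operators $\sigma_b$. We obtain
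$$
\Phi_k(\sigma_1,\dots,\sigma_n)\,G=\sum_{b=1}^n\sigma_b^k\,U_b,\qquad
U_b=\pm\frac{\sigma_b^{n-1}}{\prod_{c<c'}(c'-c)}\prod_{\substack{c<c'\\c,c'\ne b}}(\sigma_{c'}-\sigma_c).
$$
Up to a scalar of modulus at most one, $U_b$ is a product of $N$ factors, each of the form $\sigma_c$ or $\sigma_{c'}-\sigma_c$. Since $A\ge2N/\varepsilon$, we have $\|\sigma_c\|_{\varepsilon/(2N)}\le n+1$. Hence $\|U_b\|_{\varepsilon/2}\le(2n+2)^N$ by \eqref{product}. On the other hand, by (a) and the inequality $nA^q\le\lambda^q$,
\begin{align*}
A^d\|\sigma_b^k\|_{\varepsilon/2}&=\sum_{j=0}^k\binom kj(bA^q)^{k-j}\Big(\frac2\varepsilon\Big)^{qj}\|t_b^j\|\\
&\le\Big(nA^q+\Big(\frac{2\lambda}\varepsilon\Big)^q\Big)^k\le\Big(\frac{4\lambda}\varepsilon\Big)^d.
\end{align*}
One more application of \eqref{product} gives $\|FG\|_\varepsilon\le n(2n+2)^N2^{-d}\le1$.
\end{proof}

\begin{definition}\label{W}\rm
For an integer $\nu\ge2$, let $W_\nu$ be the set of all $T\in\cD(E)$ for which there are $d\ge\nu$, $F\in\cS(E)$ and a finite type $P\in\cP^d(E)$ with $\|P\|\le1$ such that
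$$
\|FT\|_{1/\nu}<1\qquad\text{and}\qquad|FP(0)|\ge\nu^d.
$$
\end{definition}

\begin{lemma}\label{dense}
If $E$ is infinite dimensional, each $W_\nu$ is open and dense in $\cD(E)$.
\end{lemma}

\begin{proof}
For fixed $F$, the function $T\mapsto\|FT\|_{1/\nu}$ is continuous by \eqref{product}. So $W_\nu$ is open.

Let $U\in\cS(E)$, $r>0$ and $0<\varepsilon\le\min\{r/2,1/(2\nu)\}$. Choose $d_0\ge\nu$ with $2^{d_0}>\|U\|_\varepsilon$, and take $d,F,G,P$ from Proposition~\ref{division}. Then
$$
\|2^{-d}F\,UG\|_{1/\nu}\le2^{-d}\|U\|_\varepsilon\|FG\|_\varepsilon<1,\qquad
|2^{-d}FP(0)|\ge(2\varepsilon)^{-d}\ge\nu^d.
$$
Thus $UG\in W_\nu$. Moreover, $\|UG-U\|_r\le\|U\|_{r/2}\|G-1\|_\varepsilon\le\varepsilon\|U\|_{r/2}$. Since $\varepsilon$ can be arbitrarily small and $\cS(E)$ is dense, $W_\nu$ is dense.
\end{proof}

\begin{lemma}\label{criterion}
Suppose that $T\in W_\nu$ for every $\nu\ge2$. Then there is $h\in H_{ba}(E)$ such that $Tf=h$ has no holomorphic solution on any nonempty open subset of $E$.
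\end{lemma}

\begin{proof}
We choose inductively integers $\nu_i$, and $d_i,F_i,P_i$ as in Definition~\ref{W} for $\nu=\nu_i$. We require that $\nu_i>d_{i-1}$ for $i>1$, and that $Q_i=\pm\nu_i^{-d_i/2}P_i$ satisfy
\begin{equation}\label{tail}
\Big(1+\sum_{l<i}\|F_l\|_1\Big)\sup_{B(0,i+1)}|Q_i|\le2^{-i}.
\end{equation}
This holds as soon as $\nu_i$ is large enough, because the supremum is at most $((i+1)/\sqrt{\nu_i})^{d_i}$ and $d_i\ge\nu_i$. We choose the sign of $Q_i$ so that $h_i=Q_1+\dots+Q_i$ satisfies
\begin{equation}\label{peak}
|F_ih_i(0)|\ge|F_iQ_i(0)|\ge\nu_i^{d_i/2}.
\end{equation}
The degrees $d_i$ increase strictly and $\|Q_i\|^{1/d_i}\le\nu_i^{-1/2}\to0$. So $h=\sum_iQ_i$ belongs to $H_{ba}(E)$. By \eqref{cauchy} and \eqref{tail},
$$
|F_i(h-h_i)|\le1\qquad\text{on }B(0,i).
$$

Suppose that $Tf=h$ on some nonempty open set. This set contains a ball $B(a,2r)$ on which $|f|$ is bounded by a constant $M$. Let $i$ be so large that $1/\nu_i\le r$ and $B(a,r)\subset B(0,i)$. By \eqref{cauchy}, on $B(a,r)$ we have
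$$
|F_ih|=|(F_iT)f|\le\|F_iT\|_{1/\nu_i}\,M\le M.
$$
Therefore the polynomial $F_ih_i$, which has degree at most $d_i$, is bounded by $M+1$ on $B(a,r)$. From \eqref{peak} and \eqref{bernstein} we get
$$
\nu_i^{d_i/2}\le(M+1)\Big(1+\frac{\|a\|}r\Big)^{d_i}
$$
for all large $i$. This is impossible, since $\nu_i\to\infty$.
\end{proof}

We can now prove our main result.

\begin{theorem}\label{main}
Let $E$ be an infinite dimensional complex Banach space. There is a dense $G_\delta$ subset $W$ of $\cD(E)$ with the following property: for each $T\in W$ there is $h\in H_{ba}(E)$ such that the equation $Tf=h$ has no holomorphic solution on any nonempty open subset of $E$. The set $W$ contains operators with $T_0=1$.
\end{theorem}

\begin{proof}
By Lemma~\ref{dense} and Baire's theorem, $W=\bigcap_\nu W_\nu$ is a dense $G_\delta$ set, and Lemma~\ref{criterion} applies to each of its elements. By density there is $T\in W$ with $|T_0|>1$. Then $T/T_0$ also belongs to every $W_\nu$, with the same $d$, $F$ and $P$.
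\end{proof}

Proposition~\ref{division} also has a consequence for ordinary polynomials. Let $|F|_1$ be the sum of the moduli of the coefficients of a polynomial $F$ in finitely many complex variables. Let $c(d)$ be the largest constant such that
$$
|FG|_1\ge c(d)\,|F|_1\,|G|_1
$$
for all polynomials $F,G$ of degree at most $d$, in any number of variables. Enflo \cite{Enf87} proved that $c(d)>0$; see also \cite{BeaBomEnfMon90}. For supremum norms on the balls of complex Banach spaces, the analogous inequality holds with a constant which is exponential in the degrees \cite{BenSarTon98}. This is not so for Enflo's inequality.

\begin{corollary}\label{enflo}
We have $\liminf_{d\to\infty}c(d)^{1/d}=0$.
\end{corollary}

\begin{proof}
Take $E=\ell_1$ and use the canonical embeddings of $\ell_1^M$ in Lemma~\ref{ell one}. The operators $F$ and $G$ of Proposition~\ref{division} are then polynomials in finitely many partial derivatives. If $D$ is such a polynomial and is homogeneous of order $j\ge1$, then
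$$
j!\,|D|_1\le\|D\|\le j^j|D|_1.
$$
The upper bound follows from \eqref{product}. For the lower bound, apply $D$ to $\sum_{|\alpha|=j}\delta_\alpha\frac{j!}{\alpha!}x^\alpha$ with suitable $|\delta_\alpha|=1$; this polynomial has norm at most one on $\ell_1$.

Let $\tilde F$ and $\tilde G$ be obtained from $F$ and $G$ by multiplying each variable by $d$. Then $|\tilde G|_1\ge1$ and $|\tilde F|_1\ge d^d|F_d|_1\ge\|F_d\|\ge\varepsilon^{-d}$. Each homogeneous part of $FG$ has norm at most one, so $|\tilde F\tilde G|_1\le\sum_jd^j/j!=e^d$. Thus, for every $0<\varepsilon<1$, we have $c(d)\le(e\varepsilon)^d$ for arbitrarily large $d$.
\end{proof}

\section{A converse to Malgrange's theorem}

We return to convolution operators on spaces of entire functions. Let $\fA=\{\fA_k\}_k$ be a coherent sequence of polynomial ideals, in the sense of \cite{CarDimMur07,CarDimMur12}. The space $H_{b\fA}(E)$ consists of the entire functions $f=\sum_kP_k$ for which all the seminorms $p_R(f)=\sum_kR^k\|P_k\|_{\fA_k(E)}$ are finite. Coherence provides a constant $C\ge1$ such that
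$$
\Big\|\frac{\partial_z^jP}{j!}\Big\|_{\fA_{k-j}(E)}\le\binom kjC^j\|z\|^j\,\|P\|_{\fA_k(E)}.
$$
Together with \eqref{series}, this gives $p_R(Tf)\le2\|T\|_1\,p_{R+C}(f)$. So each $T\in\cD(E)$ is a convolution operator on every space $H_{b\fA}(E)$. In particular this applies to $H_{ba}(E)$, $H_{bw}(E)$ and $H_b(E)$.

\begin{theorem}\label{converse}
For a complex Banach space $E$, the following assertions are equivalent.
\begin{enumerate}
\item[(i)] $E$ is finite dimensional.
\item[(ii)] Every nonzero convolution operator on $H_b(E)$ is surjective.
\item[(iii)] Every nonzero convolution operator on $H(E)$ is surjective.
\item[(iv)] For every compactly supported probability measure $\mu$ on $E$ and every $h\in H_{ba}(E)$ there is $f\in H(E)$ such that $\int f(x+y)\,d\mu(y)=h(x)$ for all $x\in E$.
\end{enumerate}
In {\rm(ii)}, the space $H_b(E)$ can be replaced by $H_{bw}(E)$ or by $H_{ba}(E)$.
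\end{theorem}

\begin{proof}
If $E$ is finite dimensional, the four spaces of entire functions coincide, and all the assertions follow from Malgrange's theorem \cite{Mal56}.

Suppose that $E$ is infinite dimensional. Take $T$ with $T_0=1$ and $h$ from Theorem~\ref{main}, and let $\mu$ be given by Lemma~\ref{measure}. Then (iv) fails. Since $\mu$ has compact support, $T$ is continuous on $H(E)$. Hence $T$ is a nonzero convolution operator on each of the four spaces. Each of them contains $h$, which is not in the range of $T$.
\end{proof}

\begin{example}\rm
\begin{enumerate}
\item[(a)] Suppose that $E$ contains the spaces $\ell_1^M$ uniformly, and let $\fA$ be the sequence of extendible polynomials. Then Malgrange's theorem fails on $H_{b\fA}(E)$. Indeed, the functionals in the proof of Lemma~\ref{ell one} can be defined on the injective space $\ell_\infty(B_{E'})\supset E$, with the same bounds. So the polynomial $P$ has extendible norm at most one. If we add this requirement to Definition~\ref{W}, the proofs in Section 3 produce $h\in H_{b\fA}(E)$.

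\item[(b)] If $E'$ is separable, every convolution operator on $H_{ba}(E)$ which is not a multiple of the identity is hypercyclic \cite{AroBes99,BerBotFavJat13}. When $E$ is also infinite dimensional, we thus get hypercyclic convolution operators which are not surjective. This happens, for instance, on $H_b(c_0)=H_{ba}(c_0)$.
\end{enumerate}
\end{example}

We finish by showing that operators of finite order behave differently. The principal symbol of $T=T_0+\dots+T_m$, with $T_m\ne0$, is the polynomial $\gamma\mapsto T_m(\gamma^m)/m!$ on $E'$. It is automatically nonzero if $E$ has the approximation property \cite{Flo97}. The proof below is the usual Cauchy-Kovalevskaya iteration.

\begin{proposition}\label{finite order}
If $T\in\cD(E)$ has finite order and nonzero principal symbol, then $T:H_b(E)\to H_b(E)$ is surjective.
\end{proposition}

\begin{proof}
We may assume that $T$ has order $m\ge1$. Choose $\gamma\in E'$ with $T_m(\gamma^m)=m!$ and $w\in E$ with $\gamma(w)=1$, and put $E_0=\ker\gamma$. Substituting $\partial_z=\gamma(z)\partial_w+\partial_{z-\gamma(z)w}$ in \eqref{series}, we can write
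$$
T=\partial_w^m+\sum_{i=1}^s\partial_w^{m-p_i}A_i,
$$
where $s\ge1$, $1\le p_i\le m$, and $A_i\in\cD(E_0)$ is homogeneous of order $o_i\le p_i$. For $y\in E_0$ define
$$
Jf(\zeta w+y)=\int_0^\zeta f(\xi w+y)\,d\xi.
$$
The operator $J$ is continuous on $H_b(E)$, commutes with each $A_i$, and satisfies $\partial_wJ=\mathrm{id}$. Hence $TJ^m=\mathrm{id}+K$, where $K=\sum_iJ^{p_i}A_i$.

The power $K^\nu$ is a sum of $s^\nu$ terms $J^pA$, where $p\ge\nu$ and $A$ is a product of $\nu$ of the operators $A_i$, of total order $o\le p$. Let $C=\max\{1,\|A_1\|,\dots,\|A_s\|\}$. Given $R>0$, put $\rho=2eRCs$ and suppose that $\nu\ge\rho$. Apply \eqref{product} with radius $\rho\,o_i/o$ for each factor of positive order; the other factors are scalars. This gives $\|A\|_\rho\le C^\nu(p/\rho)^p$.

Let $B_R=\{\zeta w+y:\ |\zeta|\le R,\ y\in E_0,\ \|y\|\le R\}$. For $h\in H_b(E)$ we obtain
$$
\sup_{B_R}|J^pAh|\le\frac{R^p}{p!}\,C^\nu\Big(\frac p\rho\Big)^p\sup_{B_{R+\rho}}|h|\le(2s)^{-\nu}\sup_{B_{R+\rho}}|h|.
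$$
Therefore $g=\sum_{\nu\ge0}(-K)^\nu h$ converges in $H_b(E)$, and $f=J^mg$ solves $Tf=h$.
\end{proof}

\end{document}
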